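\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}

\title{On Jacobians with good reduction everywhere on the projective line in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a non-isotrivial curve of genus $g\geq 2$ over $k(t)$, with $k$ algebraically closed. In characteristic zero the Jacobian of $C$ has bad reduction somewhere. In 1981 Moret-Bailly showed that this fails for $g=2$ in characteristic $p>0$. Here we study, in arbitrary genus, the curves whose Jacobian has good reduction everywhere. We first prove that such a curve is supersingular and has at least $2g+1$ places of bad reduction. We then prove that it is hyperelliptic if $p>2g-2$, and that $g=2$ if $p>84(g-1)$. Finally we construct examples of arbitrarily large genus in characteristic $2$, all attaining the bound $2g+1$.
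\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, let $B=\mathbb P^1_k$, and let $K=k(t)$ be its function field. Let $C$ be a smooth, projective, geometrically irreducible curve of genus $g\geq 2$ over $K$. We assume that $C$ is \emph{non-isotrivial}, that is, it does not become isomorphic over $\bar K$ to a curve defined over $k$. Write $f:X\to B$ for the minimal regular model of $C$ and $s$ for the number of singular fibres of $f$.

Such a curve is expected to degenerate. For semistable $f$, Szpiro \cite{Sz} proved $s\geq 3$ in every characteristic, and Beauville \cite{Be} proved $s\geq 4$ when $p=0$. In characteristic zero the Jacobian of $C$ must degenerate too, because every abelian scheme over $B$ is constant.

The last statement is false when $p>0$. For every odd $p$, Moret-Bailly \cite{MB1} constructed a non-isotrivial supersingular curve of genus $2$ over $K$, with $s=5p-5$, whose Jacobian has good reduction at every point of $B$. His construction extends to abelian varieties of any dimension, see \cite{RS}, but there is no reason for these to be Jacobians.

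We call a non-isotrivial curve $C$ a \emph{pencil of compact type} if its Jacobian has good reduction at every point of $B$. Equivalently, $C$ gives a non-constant map from $\mathbb P^1$ to the moduli stack of curves of compact type, with smooth generic member. Moret-Bailly's examples lead to the following problem.

\begin{openproblem}\label{op}
For which $g$ and $p$ do pencils of compact type exist? Are they always supersingular, and how many singular fibres must they have?
\end{openproblem}

The closest general results in positive characteristic are the following.

\begin{theorem}[\cite{Ng,LTXZ}]\label{known}
Let $p>0$ and let $f$ be semistable. Then $s\geq 4$. If $C$ is not a pencil of compact type, then at least four fibres of $f$ have a non-compact Jacobian.
\end{theorem}

The value $s=4$ occurs in genus $2$, see \cite{SX}. Also related is the work of Oort and de Jong \cite{OJ} on hyperelliptic curves moving in a fixed abelian variety. To our knowledge, no pencil of compact type of genus $g>2$ has been recorded, and no lower bound for $s$ growing with $g$ is known. We prove the following.

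\begin{theorem}\label{main}
Let $C$ be a pencil of compact type of genus $g\geq 2$ in characteristic $p>0$.
\begin{enumerate}
\item The Jacobian of $C$ is supersingular.
\item The number of singular fibres satisfies $s\geq 2g+1$.
\item If $p>2g-2$ then $C$ is hyperelliptic.
\item If $p>84(g-1)$ then $g=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{examples}
Let $p=2$. For every $n\geq 1$ there is a pencil of compact type of genus $g=2^{2n-1}$ with exactly $2g+1$ singular fibres.
\end{theorem}

So the second question in Open Problem \ref{op} has a positive answer, and the third is answered by a bound that is attained in infinitely many genera. The existence question is settled, for each $g$, in all but finitely many characteristics. Theorem \ref{examples} shows that some restriction on $p$ is needed in Part 4. We do not decide the remaining small characteristics. Part 4 also shows that the extra hypothesis in Theorem \ref{known} holds automatically when $g\geq 3$ and $p>84(g-1)$.

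Section 2 fixes the notation and lists the known results that we use. Parts 1 and 2 of Theorem \ref{main} are proved in Section 3, and Parts 3 and 4 in Section 4. Section 5 contains the construction for Theorem \ref{examples}.

\section{Preliminary Results}

From now on $p>0$ and, until Section 5, $C$ is a pencil of compact type. By \cite{DM} the fibration $f$ is semistable. Every fibre is a tree of smooth curves, and $J=\mathrm{Pic}^0_{X/B}$ is a principally polarized abelian scheme over $B$.

Let $F$ be the class of a fibre and $\kappa$ the class of $\omega_{X/B}$. Put $E=f_*\omega_{X/B}$ and $\lambda=\deg E$, and let $\delta$ be the total number of nodes in the fibres. Noether's formula reads
\begin{equation}\label{noether}
12\lambda=\kappa^2+\delta .
\end{equation}

Each node $e$ divides its fibre into two connected curves, the \emph{sides} of $e$. Let $F_e$ be either side and let $g_e$ be its arithmetic genus. Minimality gives $0<g_e<g$, and adjunction gives $\kappa\cdot F_e=2g_e-1$. We put
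$$\Sigma=\sum_e g_e(g-g_e).$$
The divisor $F_e$ has degrees $-1$ and $1$ on the two components through $e$, and degree $0$ on all other components of fibres. Hence $F_e^2=-1$, and $F_e\cdot F_{e'}=0$ for $e\neq e'$. A class is \emph{vertical} if it is a linear combination of components of fibres. The vertical classes are spanned by $F$ and the $F_e$, so
\begin{equation}\label{vertical}
v^2=-\sum_e (v\cdot F_e)^2\qquad\text{for every vertical class }v.
\end{equation}

\begin{result}[\cite{Sz}]\label{szpiro}
One has $s>0$ and $\lambda>0$. If the derivation $d/dt$ of $K$ extends to a regular derivation of $C$, then $C$ descends to a smooth curve over $k(t^p)$.
\end{result}

\begin{result}[{\cite[\S\S 19--22]{Mu}}]\label{rosati}
Let $A$ be a polarized abelian variety of dimension $g$ over $k$, let $R=\mathrm{End}(A)\otimes\mathbb Q$, and let $\ell\neq p$ be a prime. The trace on $H^1(A,\mathbb Q_\ell)$ is rational on $R$, and the form $\Tr(TT^*)$ is positive definite, where $*$ is the Rosati involution. One has $\dim R\leq 4g^2$. If equality holds then $A$ is supersingular and $R\otimes\mathbb R\cong M_g(\mathbb H)$, with $*$ the conjugate transpose and $\Tr$ the reduced trace.
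\end{result}

Let $\cL$ be the restriction to the diagonal of the normalized Poincar\'e bundle on $J\times_BJ$, with the sign for which $\cL$ is twice the principal polarization on each fibre. It is nef, and $[n]^*\cL\cong\cL^{n^2}$.

\begin{result}[\cite{MB2}]\label{height}
Let $B'\to B$ be a finite map of smooth curves, and let $X'$ be the minimal regular model of $C$ over $B'$. Let $G$ be a divisor on $X'$ of degree zero on every component of every fibre. Then the degree of $\cL$ on the map $B'\to J$ defined by $G$ is $-G^2$.
\end{result}

We use the standard properties of $\cH=H^1_{\rm dR}(J/B)$, see \cite{KO,Od}. It carries the Gauss--Manin connection $\nabla$ and a horizontal symplectic form. The subbundle $E$ is Lagrangian, so $\cH/E\cong E^\vee$. Frobenius is a $p$-linear operator $\mathsf F$ on $\cH$ with kernel $E$, and it embeds the Frobenius pull-back $(\cH/E)^{(p)}$ in $\cH$. The image is the kernel of the Verschiebung, a linear map $\mathsf V:\cH\to E^{(p)}$. The Hodge subbundle and the maps $\nabla$, $\mathsf F$, $\mathsf V$ are functorial for homomorphisms of abelian schemes.

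On the generic fibre $\cH_K=H^1_{\rm dR}(C/K)$ we write $\nabla$ for the covariant derivative along $d/dt$. If $\beta\in E_K$ lifts to a regular section $\tilde\beta$ of $\Omega^1_{X/k}|_C$, then $\nabla\beta\in E_K$ and
\begin{equation}\label{GM}
d\tilde\beta=dt\wedge\nabla\beta .
\end{equation}

The other facts that we need are collected below.

\begin{result}\label{list}
\mbox{}
\begin{enumerate}
\item {\rm\cite{ST}} An abelian variety over $K$ has good reduction at a place if and only if its $\ell$-adic $H^1$ is unramified there.
\item {\rm\cite{Ig}} Pull-back by the Albanese map of a smooth projective variety is injective on regular $1$-forms.
\item {\rm\cite{Oo}} If $\mathsf V$ kills all regular $1$-forms of an abelian variety over $k$, then this variety is a product of supersingular elliptic curves.
\item {\rm(Max Noether, see \cite{SD})} On a non-hyperelliptic curve, the products of two regular differentials span the regular quadratic differentials.
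\item {\rm(Castelnuovo, see \cite{Ra})} A non-degenerate, geometrically integral curve of degree $d$ in $\mathbb P^n$, $n\geq 2$, has arithmetic genus at most $d^2/(2n-2)$.
\item {\rm\cite{GV}} Over an algebraically closed field of characteristic $2$, let $\Theta$ be an additive polynomial of degree $2^h\geq 4$. The curve $y^2+y=x\Theta(x)$ has genus $2^{h-1}$. Its automorphisms that act on $x$ by a translation form an extraspecial group of order $2^{2h+1}$, whose centre is generated by the hyperelliptic involution.
\end{enumerate}
\end{result}

\section{$p$ is arbitrary}

Fix a prime $\ell\neq p$, a trivialization of $\mathbb Q_\ell(1)$, and an embedding $\mathbb Q_\ell\subset\mathbb C$. In this section $H^i$ denotes $\ell$-adic cohomology with scalars extended to $\mathbb C$. Put $H=H^1(X)$.

\begin{lemma}\label{leray}
The restriction $H\to H^1(X_b)$ is an isomorphism for every geometric fibre $X_b$. Every $v\in H^2(X)$ with $v\cdot F=0$ is vertical.
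\end{lemma}

\begin{proof}
The sheaf $R^1f_*\mathbb Q_\ell$ is lisse because $J$ is an abelian scheme. As $B=\mathbb P^1$, it is constant and its $H^1$ vanishes. Also $H^1(B)=0$, and $H^2(B)\to H^2(X)$ is injective. The Leray spectral sequence now gives the first claim. It also shows that a class in $H^2(X)$ of degree zero on all components of fibres is a multiple of $F$. Apply this to $v+\sum_e(v\cdot F_e)F_e$.
\end{proof}

Thus $\langle x,y\rangle=(x\cup y)\cdot F$ is a symplectic form on $H$. The two sides of a node $e$ give an orthogonal decomposition of $H$. Let $\Pi_e$ be the projector onto $H^1(F_e)$. It is self-adjoint, its trace is $2g_e$, and
$$(x\cup y)\cdot F_e=\langle\Pi_ex,y\rangle .$$
Since $(x\cup y)^2=0$, Lemma \ref{leray} and \eqref{vertical} give
\begin{equation}\label{key}
\sum_e\langle\Pi_ex,y\rangle^2=0\qquad\text{whenever }\langle x,y\rangle=0 .
\end{equation}
This identity is a cohomological counterpart of Morita's formula \cite{Mor} for the second Johnson homomorphism on separating Dehn twists.

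Let $A$ be the Albanese variety of $X$, so that $H^1(A)=H$. By Lemma \ref{leray} the induced homomorphism $J_b\to A$ is an isogeny for every geometric point $b$. Hence all the $\Pi_e$ come from the single algebra $R=\mathrm{End}(A)\otimes\mathbb Q$. Moreover, the adjoint with respect to $\langle\,,\rangle$ is a Rosati involution of $R$, since it is one for $J_b$.

\begin{theorem}\label{ss}
The variety $A$, and therefore the Jacobian of $C$, is supersingular.
\end{theorem}

\begin{proof}
The involutions $1-2\Pi_e$ lie in the group $\{T\in R\otimes\mathbb R: TT^*=1\}$, which is compact by Result \ref{rosati}. So $H$ has a positive definite Hermitian form $(\,,)$ for which every $\Pi_e$ is Hermitian.

Suppose that a subspace $W$, with $0\neq W\neq H$, is stable under all the $\Pi_e$. Then so is its Hermitian complement $W'$. Take unit vectors $w\in W$ and $w'\in W'$. Put $x=w+w'$, and define $y$ by $\langle\,\cdot\,,y\rangle=(\,\cdot\,,w-w')$. Then $\langle x,y\rangle=0$, and \eqref{key} becomes
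$$\sum_e\big((\Pi_ew,w)-(\Pi_ew',w')\big)^2=0 .$$
This is a sum of squares of real numbers, so every term vanishes. As $w$ and $w'$ are arbitrary, every $\Pi_e$ is a scalar. This is impossible, because $s>0$ and $0<g_e<g$.

By Burnside's theorem the $\Pi_e$ generate $\mathrm{End}(H)$. Hence $\dim R\geq 4g^2$, and Result \ref{rosati} applies.
\end{proof}

This proves Part 1 of Theorem \ref{main}. For Part 2 we turn \eqref{key} into an identity between quadratic forms. Let $\cS\subset\mathrm{End}(H)$ be the space of operators that are self-adjoint for $\langle\,,\rangle$. Identify $\bigwedge^2H$ with $\cS$ by sending $x\wedge y$ to
$$T_{x,y}:z\mapsto\langle x,z\rangle y-\langle y,z\rangle x .$$
For $M\in\cS$ one has
\begin{equation}\label{decomp}
\Tr(MT_{x,y})=2\langle Mx,y\rangle,\qquad T_{x,y}MT_{x,y}=\langle Mx,y\rangle\,T_{x,y}.
\end{equation}
For $T\in\cS$ let $[T]\in H^2(X)$ be its image under the cup product. Then $[T]\cdot F=\frac12\Tr T$ and $[T]\cdot F_e=\frac12\Tr(\Pi_eT)$. We put $\theta=[1]$, so that $\theta\cdot F=g$ and $\theta\cdot F_e=g_e$.

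\begin{lemma}\label{quadratic}
Let $M_e=\Pi_e-c_e$, where the $c_e$ are scalars. There is $Q\in\cS$ such that, for all $T\in\cS$,
\begin{equation}\label{design}
\sum_e\Big(\Tr(M_eT)^2+\Tr(M_eTM_eT)\Big)=\Tr(T)\Tr(QT)+\Tr(QT^2).
\end{equation}
If $c_e=g_e/g$ for all $e$, then $\Tr Q=2\theta^2/g$.
\end{lemma}

\begin{proof}
For $M,M'\in\cS$ define a quadratic form on $\cS$ by
$$q_{M,M'}(T)=\Tr(MT)\Tr(M'T)+\Tr(MTM'T).$$
It is symmetric and bilinear in $M$ and $M'$, and \eqref{design} says that $\sum_e q_{M_e,M_e}=q_{1,Q}$. Changing the $c_e$ only changes $Q$, so we may assume $c_e=g_e/g$.

The class $v=[T]-\frac{\Tr T}{2g}\theta$ is vertical by Lemma \ref{leray}, and $v\cdot F_e=\frac12\Tr(M_eT)$. The trace form on $\cS$ is non-degenerate by \eqref{decomp}, so we can define $Q$ by
$$\Tr(QT)=\frac4g\,[T]\cdot\theta-\frac{\theta^2}{g^2}\Tr T .$$
Then $\Tr Q=2\theta^2/g$, and \eqref{vertical} gives
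$$\sum_e\Tr(M_eT)^2=\Tr(T)\Tr(QT)-4[T]^2 .$$
For $T=T_{x,y}$ we have $[T]^2=0$, and $q_{M,M'}(T)=\frac32\Tr(MT)\Tr(M'T)$ by \eqref{decomp}. So \eqref{design} holds for these $T$.

The bilinear form attached to $q_{M,M}$ takes on $(T_{x,y},T_{z,w})$ the value
$$4\langle Mx,y\rangle\langle Mz,w\rangle-2\langle Mz,x\rangle\langle My,w\rangle-2\langle My,z\rangle\langle Mx,w\rangle ,$$
whose cyclic sum over $x,y,z$ is zero. By polarization the same holds for $q_{M,M'}$. Hence the difference of the two sides of \eqref{design} defines a symmetric bilinear form on $\bigwedge^2H$ satisfying the first Bianchi identity. Such a form is determined by its values on the pairs $(x\wedge y,x\wedge y)$, as a curvature tensor is determined by its sectional curvatures. So the difference is zero.
\end{proof}

The next bound extends the fact that $\mathbb H^g$ has at most $2g+1$ mutually unbiased bases, see \cite{Ka}.

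\begin{theorem}\label{bound}
One has $s\geq 2g+1$.
\end{theorem}

\begin{proof}
In each singular fibre choose a component such that every branch of the tree attached to it has genus at most $g/2$. To find one, start anywhere and move into a branch of genus greater than $g/2$ as long as there is one. Let $F_e$ be the side of $e$ not containing the chosen component, and put $n_e=2g_e$. We use \eqref{design} with $M_e=\Pi_e$. For $T=1$ it gives
\begin{equation}\label{traceQ}
\sum_en_e(n_e+1)=(2g+1)\Tr Q .
\end{equation}
In particular $\Tr Q>0$.

Fix a singular fibre $X_b$. In $R\otimes\mathbb R\cong M_g(\mathbb H)$, split the projector of the chosen component into mutually orthogonal self-adjoint projectors of trace $2$. Together with the projectors of the branches, they give an orthogonal decomposition $1=\sum_jP_j$ with $\Tr P_j\leq g$ for all $j$. None of the numbers $\Tr P_j$ exceeds half of their sum, so they are the side lengths of a closed plane polygon, possibly degenerate. That is, there are complex numbers $\zeta_j$ of modulus $1$ with $\sum_j\zeta_j\Tr P_j=0$. The operators
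$$T'=\sum_j(\mathrm{Re}\,\zeta_j)P_j,\qquad T''=\sum_j(\mathrm{Im}\,\zeta_j)P_j$$
have trace zero and satisfy $T'^2+T''^2=1$.

Add the equations \eqref{design} for $T'$ and $T''$. The right-hand side is $\Tr Q$. On the left every term is non-negative by Result \ref{rosati}, because $\Tr(\Pi_eT\Pi_eT)=\Tr((\Pi_eT\Pi_e)^2)$. If $e\in X_b$, then $F_e$ lies in a single branch, so $T'$ and $T''$ act on the image of $\Pi_e$ as $\mathrm{Re}\,\zeta_j$ and $\mathrm{Im}\,\zeta_j$ for one $j$. Such a node contributes exactly $n_e^2+n_e$. Therefore
$$\sum_{e\in X_b}n_e(n_e+1)\leq\Tr Q .$$
Sum over the $s$ singular fibres and compare with \eqref{traceQ}.
\end{proof}

Part 2 of Theorem \ref{main} is proved. Section 4 needs one more consequence of Lemma \ref{quadratic}. The first formula below is the case of equality in Moriwaki's slope inequality \cite{Mo}. For hyperelliptic families it is the formula of Cornalba and Harris \cite{CH}. In Zhang's terms \cite{Zh} it says that the Gross--Schoen cycle has height zero. We give a direct proof.

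\begin{proposition}\label{numerical}
One has $\Sigma=(2g+1)\lambda$. The class $\theta$ is nef, and $\theta\cdot\kappa=4\lambda$.
\end{proposition}

\begin{proof}
Take $c_e=g_e/g$ and $T=1$ in Lemma \ref{quadratic}. Since $\Tr M_e=0$ and $\Tr M_e^2=2g_e(g-g_e)/g$, we get
\begin{equation}\label{theta1}
\Sigma=(2g+1)\theta^2 .
\end{equation}

Put $m=2g-2$. The map $P\mapsto mP-K_C$ extends to a morphism $\alpha:X\to J$, because $X$ is a regular surface and the fibres of $J$ contain no rational curves. By the Leray spectral sequence, $H^2(J)$ is the direct sum of $\bigwedge^2H^1(J)$ and the line spanned by a fibre. The class of $\cL$ lies in the first summand, since $[n]^*\cL\cong\cL^{n^2}$. Restricting to a smooth fibre, we find that $\alpha^*\cL$ has class $2m^2\theta$. In particular $\theta$ is nef.

The class $w=m\theta-g\kappa$ is vertical by Lemma \ref{leray}, and $w\cdot F_e=g-2g_e$. We claim that
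\begin{equation}\label{theta2}
4(g-1)\theta^2=g(\kappa^2+\delta)-4\Sigma .
\end{equation}
A finite base change multiplies every term of \eqref{theta2} by its degree, and $w$ remains vertical. So, for the proof of \eqref{theta2} only, we may assume that there is a section $\sigma$. Choose the sides $F_e$ disjoint from $\sigma$. Apply Result \ref{height} to $m\sigma-\kappa-\sum_e(2g_e-1)F_e$, using $\sigma^2=-\kappa\cdot\sigma$. This gives
$$2m^2\,\theta\cdot\sigma=2gm\,\kappa\cdot\sigma-\kappa^2-\sum_e(2g_e-1)^2,$$
that is, $2m\,w\cdot\sigma=-\kappa^2-\sum_e(2g_e-1)^2$. Since $w=(w\cdot\sigma)F-\sum_e(g-2g_e)F_e$, expanding $(g\kappa+w)^2$ gives
$$m^2\theta^2=g(g-1)\kappa^2-\sum_e\Big(g(2g_e-1)^2+2g(g-2g_e)(2g_e-1)+(g-2g_e)^2\Big).$$
The summand equals $(g-1)(4g_e(g-g_e)-g)$, which proves \eqref{theta2}.

Equations \eqref{noether}, \eqref{theta1} and \eqref{theta2} give $\theta^2=\lambda$, and hence $\Sigma=(2g+1)\lambda$. Finally $w^2=4\Sigma-g^2\delta$ by \eqref{vertical}, so
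$$2gm\,\theta\cdot\kappa=m^2\theta^2+g^2(\kappa^2+\delta)-4\Sigma=16g(g-1)\lambda .\qedhere$$
\end{proof}

Write $E=\cO(a_1)\oplus\dots\oplus\cO(a_g)$ with $a_1\geq\dots\geq a_g$, and put $\mu=a_1>0$. The class $\kappa-\mu F$ is effective, and $\Sigma\geq(g-1)\delta$. So Proposition \ref{numerical} gives
\begin{equation}\label{ineq}
\delta\leq\frac{2g+1}{g-1}\,\lambda,\qquad g\mu\leq 4\lambda .
\end{equation}

\section{$p$ is greater than $2g-2$}

In this section $g\geq 3$ and $p>2g-2$. If $C$ descends to $k(t^p)$, then the descended curve is again a pencil of compact type by Item 1 of Result \ref{list}, and $\lambda$ is divided by $p$. So by Result \ref{szpiro} we may assume that \emph{$d/dt$ does not extend to a regular derivation of $C$}.

A subbundle of $\cH$, or a subspace of $\cH_K$, is called \emph{stable} if it is preserved by $\nabla$. The \emph{degrees} of a bundle on $B$ are the degrees of its line summands. We write $E_{>c}$ for the sum of the summands of degree greater than $c$. Put $\nu=\max(0,-a_g)$.

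\begin{lemma}\label{slopes}
\mbox{}
\begin{enumerate}
\item One has $\nu\leq\mu/p$, and $E_{>\nu}$ is stable.
\item The summand $L=\cO(a_1)$ of $E$ has a non-zero rational section $\omega$ with $\nabla\omega=0$.
\item Let $\varepsilon\in\mathrm{End}(J)\otimes\mathbb Z_{(p)}$ be a self-adjoint idempotent with $\varepsilon E\neq0$. Then $\varepsilon E$ contains a non-zero stable subbundle with non-negative degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cH'=\varepsilon\cH$ and $E'=\varepsilon E$, so that $\cH'/E'\cong E'^\vee$. Let $\mu'$ be the largest degree of $\cH'$. It is non-negative, as $\cH'$ is self-dual. Let $\nu'$ be the maximum of $0$ and the degrees of $E'^\vee$. Frobenius embeds $(E'^\vee)^{(p)}$ in $\cH'$, so $p\nu'\leq\mu'$.

The bundle $\cH'_{>\nu'}$ maps to zero in $E'^\vee$, so it equals $E'_{>\nu'}$. It is stable, because $\Omega_B=\cO(-2)$ and so the linear map $\cH'_{>\nu'}\to(\cH'/\cH'_{>\nu'})\otimes\Omega_B$ induced by $\nabla$ must vanish. If $\mu'>0$ this bundle is non-zero. If $\mu'=0$ then $\nu'=0$ and $E'$ is trivial. In that case $E'$ is stable, since $\mathrm{Hom}(E',E'^\vee\otimes\Omega_B)=0$. This proves Item 3. For $\varepsilon=1$ it shows that $\mu'=\mu$, and proves Item 1.

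Thus $L$ is a summand of $\cH$ of largest degree, and it is stable for the same reason. A line bundle with a connection has degree divisible by $p$. On $B$ such a connection is unique, so it is the canonical connection of $\cO(\mu/p)^{(p)}$. This gives Item 2.
\end{proof}

Let $\cK\subset E$ be the kernel of the map $E\to(\cH/E)\otimes\Omega_B$ induced by $\nabla$. This map is the obstruction to lifting a relative $1$-form on $J$ to an absolute one. So a local section $\beta$ of $\cK$ has a unique lift $\beta_J$ whose pull-back by the zero section vanishes. Since $p\nmid 2g-2$, we can put
$$\tilde\beta=(2g-2)^{-1}\alpha^*\beta_J .$$
This is a regular $1$-form on $X$ lifting $\beta$, and $\beta\mapsto\tilde\beta$ is an $\cO_B$-linear map $\cK\to f_*\Omega^1_{X/k}$.

Every stable subbundle of $E$ lies in $\cK$. In particular $\tilde\omega$ is defined, and it is closed by \eqref{GM}. Let $D$ and $\Delta$ be the derivations of $K(C)$ dual to the basis $dt,\tilde\omega$. They commute, because both forms are closed. One has $Dt=1$, while $\Delta$ is the $K$-derivation $u\mapsto du/\omega$.

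The zeros of $\omega$ are defined over the separable closure $K^s$, since $2g-2<p$. If $z$ is a local parameter at $P\in C(K^s)$, we can write
\begin{equation}\label{local}
\tilde\omega=\phi\,dz+\eta\,dt,\qquad \partial_t\phi=\partial_z\eta,\qquad D=\partial_t-\frac{\eta}{\phi}\,\partial_z ,
\end{equation}
with $\phi$ and $\eta$ regular at $P$. Suppose that $\phi$ has order $n$ and that $\eta(P)=0$. Then $\partial_z\eta$ has order at least $n$, and so has $\eta$, because $n<p$. Hence the set $Z$ of poles of $D$ consists of the zeros of $\omega$ at which $\eta\neq0$. By our assumption $Z$ is not empty.

\begin{lemma}\label{poles}
Every point of $Z$ is a simple zero of $\omega$, and $|Z|(\mu+2)\leq\delta$.
\end{lemma}

\begin{proof}
Take a Galois orbit in $Z$, of size $d$, and let $Y$ be the normalization of its closure in $X$. Locally on $B$ choose a coordinate $\tau$ and a generator $\beta_0$ of $L$. In $\Omega^1_{X/k}|_Y$ we have $\tilde\beta_0=\eta_0\,d\tau$, for a non-zero rational function $\eta_0$ on $Y$. These functions define a rational section of the pull-back of $L^{-1}\otimes\Omega_B$. So they have at least $d(\mu+2)$ poles on $Y$, counted with multiplicity. A pole can only lie where $d\tau$ vanishes, that is, over a node.

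Near a node choose local equations $x,y$ of the two components with $\tau=xy$, and write $\tilde\beta_0=a\,dx+b\,dy$. At a pole of $\eta_0$ the function $\xi=1/\eta_0$ vanishes, and on $Y$ we have
$$x=\xi b,\qquad y=\xi a .$$
Regard these equations as defining a subscheme $W$ of an open subset of $X\times\mathbb A^1$. It does not depend on $Y$. At the point $x=y=\xi=0$ it is a smooth curve with local parameter $\xi$. Where $b\neq0$, it projects isomorphically onto the zero scheme $ax=by$ of $\beta_0$. Note that $b$ is not identically zero on $Y$, because $x$ is not.

It follows that $Y$ is isomorphic to $W$ near the pole. So the pole is simple, and each node carries at most one pole for all the curves $Y$ together. This gives the inequality. Each $Y$ has a pole, so the zero scheme of $\beta_0$ is reduced at the generic point of each $Y$.
\end{proof}

\begin{lemma}\label{residue}
There are non-zero $c_P\in K^s$ such that $\sum_{P\in Z}c_P\,\beta(P)\gamma(P)=0$ for all $\beta,\gamma\in E_K$. Here differentials are evaluated with respect to fixed local parameters.
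\end{lemma}

\begin{proof}
Work over an affine open subset of $B$, with $\tau$ and $\beta_0$ as above and with sections $\beta,\gamma$ of $E$. Cover the complement of the nodes by open sets carrying vector fields $\partial_i$ with $\partial_i\tau=1$, and put $\eta_i=\tilde\beta_0(\partial_i)$. The field $\partial_i-\partial_j$ is tangent to the fibres, and
$$c_{ij}=(\eta_i+\eta_j)\,\beta(\partial_i-\partial_j)\,\gamma=(\eta_i^2-\eta_j^2)\,\frac{\beta\gamma}{\beta_0}$$
is a \v Cech $1$-cocycle with values in $\omega_{X/B}$. Its class does not depend on the $\partial_i$.

This class extends over a node as soon as it vanishes on a punctured affine neighbourhood of the node. There we use $\partial_1=y^{-1}\partial_x$ and $\partial_2=x^{-1}\partial_y$. Write $\beta=u\,dx/x$ and $\gamma=v\,dx/x$. The functions $u$ and $v$ vanish at the node, by the residue theorem on one of its sides. Then
$$c_{12}=\frac{(ax+by)uv}{x^2y^2}\,\frac{dx}{x}.$$
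The numerator lies in $(x,y)^3\subset(x^2,y^2)$, so $c_{12}$ is a coboundary.

We therefore get a regular section of $R^1f_*\omega_{X/B}=\cO_B$. Up to sign, its value at the generic point is the sum of the residues of $\eta_i^2\beta\gamma/\beta_0$ at the zeros of $\beta_0$. After multiplication by $d\tau^2$ this sum is independent of $\tau$, and it is $\cO_B$-linear in each of $\beta_0,\beta,\gamma$. So it defines a morphism
$$L\otimes E\otimes E\to\Omega_B^{\otimes2}=\cO(-4).$$
By Lemma \ref{slopes} the degrees of the source are at least $\mu-2\mu/p>0$, so the morphism is zero. In the notation of \eqref{local}, the form $\eta^2\beta\gamma/\omega$ is regular outside $Z$. At $P\in Z$ its residue is $c_P\beta(P)\gamma(P)$, with $c_P=\eta(P)^2/(\partial_z\phi)(P)\neq0$.
\end{proof}

Let $U_0\subset E_K$ be the space of differentials vanishing on $Z$. For $\beta\in U_0$, the form $(\beta/\omega)\tilde\omega$ is a lift of $\beta$ that is regular on $C$. So \eqref{GM} gives
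\begin{equation}\label{nablaD}
\nabla\beta=D(\beta/\omega)\,\omega\in E_K\qquad\text{for }\beta\in U_0 .
\end{equation}
Let $U$ be the largest stable subspace of $U_0$, and put $\rho=\dim U$. Since $\omega\in U$, we have $\rho\geq1$. The next lemma uses the wedge product of two lifted forms, as in the adjoint construction of Collino and Pirola \cite{CP}.

\begin{lemma}\label{wedge}
If $E'\subset E$ is a stable subbundle with non-negative degrees, then $E'_K\subset U$. Consequently
\begin{equation}\label{lambda}
\lambda\leq\rho\mu+(g-\rho)\mu/p .
\end{equation}
If $\rho=1$ then $|Z|\leq3$.
\end{lemma}

\begin{proof}
The map $\beta_0\otimes\beta\mapsto\tilde\beta_0\wedge\tilde\beta$ is a morphism $L\otimes E'\to f_*\Omega^2_{X/k}=E(-2)$. It vanishes, because the degrees of the source are at least $\mu$ and those of the target are at most $\mu-2$. At a point of $Z$ the form $\tilde\omega$ is a non-zero multiple of $dt$, so $\tilde\omega\wedge\tilde\beta=0$ forces $\beta$ to vanish there. Hence $E'_K\subset U$.

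Taking $E'=E_{>\nu}$, we see that at most $\rho$ of the $a_i$ exceed $\nu$. This gives \eqref{lambda}. If $\rho=1$ then $a_g\leq a_2\leq\nu$, so $a_g=-\nu$ and $\lambda\leq\mu+(g-3)\nu$. Now Lemma \ref{poles}, \eqref{ineq} and $p\geq 2g-1$ give
$$|Z|<\frac{\delta}{\mu}\leq\frac{2g+1}{g-1}\Big(1+\frac{g-3}{2g-1}\Big)<4 .\qedhere$$
\end{proof}

We distinguish three cases.
\begin{enumerate}
\item[(i)] $C$ is not hyperelliptic.
\item[(ii)] $C$ is hyperelliptic and $\rho=1$.
\item[(iii)] $C$ is hyperelliptic and $\rho\geq2$.
\end{enumerate}

\subsection{$C$ satisfies Case (i)}

By Lemma \ref{residue} and Item 4 of Result \ref{list}, the points of $Z$ do not impose independent conditions on quadratic differentials. So $H^1(C,2K_C-Z)\neq0$, and $|Z|\geq2g-2\geq4$. Then $Z$ is the whole divisor of $\omega$, so $U_0=K\omega$ and $\rho=1$. This contradicts Lemma \ref{wedge}. Since curves of genus $2$ are hyperelliptic, Part 3 of Theorem \ref{main} follows.

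\subsection{$C$ satisfies Case (ii)}

Let $\iota$ be the hyperelliptic involution. From $\alpha\circ\iota=-\alpha$ we get $\iota^*\tilde\beta=-\tilde\beta$ for $\beta\in\cK_K$. So $D$ commutes with $\iota$, and $Z$ is $\iota$-invariant. The points of $Z$ are simple zeros of $\omega$, so none of them is fixed by $\iota$. Lemma \ref{wedge} then gives $Z=\{P,\iota P\}$. Hence $U_0$ is a hyperplane of $E_K$.

For $\beta\in\cK_K$ the function $\tilde\beta(D)$ is anti-invariant and lies in $H^0(C,P+\iota P)$. This space consists of invariant functions, so $\tilde\beta(D)=0$. By \eqref{local} this forces $\beta\in U_0$. Therefore
\begin{equation}\label{onlyomega}
\text{every stable subspace of $E_K$ is contained in $U=K\omega$.}
\end{equation}
Let $\bar\cH=\omega^\perp/K\omega$, where $\omega^\perp$ is taken in $\cH_K$. This is a symplectic space with a connection, and $\bar E=E_K/K\omega$ is a Lagrangian subspace.

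\begin{lemma}\label{plane}
There is a stable plane $I\subset\bar\cH$ that meets $\bar E$ in a line.
\end{lemma}

\begin{proof}
The Albanese map induces a homomorphism $\varphi:J\to A\times B$, and $\varphi^*$ sends $H^1_{\rm dR}(A/k)$ to horizontal global sections of $\cH$. A regular $1$-form on $X$ whose restriction to $C$ is zero comes from $B$, because the fibres are reduced, and so it vanishes. By Item 2 of Result \ref{list}, $\varphi^*$ is therefore injective on $H^0(A,\Omega^1)$. By \eqref{onlyomega} the image consists of horizontal elements of $K\omega$, so it lies in $K^p\omega$.

As $A$ is supersingular, $\mathsf V$ kills some non-zero regular $1$-form of $A$. Hence $\mathsf V\omega=0$. By the injectivity just proved, $\mathsf V$ kills all of $H^0(A,\Omega^1)$. By Item 3 of Result \ref{list}, $A$ is a product of supersingular elliptic curves. Two of the factors give classes $v_1,v_2\in H^1_{\rm dR}(A/k)$ such that the $\psi_i=\mathsf Fv_i$ are independent regular forms and $\mathsf Vv_i=c_i\psi_i^{(p)}$, with $c_i\in k^*$. Write $\varphi^*\psi_i=u_i^p\omega$ with $u_i\in K^*$. Then $u_1/u_2\notin k$. Put
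$$\gamma=u_2\,\varphi^*v_1-u_1\,\varphi^*v_2 .$$
We have $\mathsf F\gamma=0$, so $\gamma\in E_K$. We also have
$$\mathsf V\gamma=\big(c_1u_2u_1^{p^2}-c_2u_1u_2^{p^2}\big)\,\omega^{(p)}\neq0,$$
so $\gamma\notin K\omega$. Pairing with $\varphi^*v_i$ is a morphism $L\to\cO_B$, hence zero, so $\varphi^*v_i\in\omega^\perp$. Let $I$ be the span of the images of $\varphi^*v_1$ and $\varphi^*v_2$ in $\bar\cH$. It is stable and contains the image of $\gamma$. It is not contained in $\bar E$, since $\mathsf F\varphi^*v_1\neq0$.
\end{proof}

Let $\gamma$ span $I\cap\bar E$. By \eqref{onlyomega} this line is not stable, so $I$ is spanned by $\gamma$ and $\nabla\gamma$. Put $\bar U_0=U_0/K\omega$. For $\beta\in\bar U_0$ we have $\nabla\beta\in\bar E$ by \eqref{nablaD}. As $\bar E$ is isotropic,
$$\langle\beta,\gamma\rangle=0,\qquad\langle\beta,\nabla\gamma\rangle=-\langle\nabla\beta,\gamma\rangle=0 .$$
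So $\bar U_0\subset\bar E\cap I^\perp$. The right-hand side is a proper subspace of $\bar E$, because $\bar E$ is Lagrangian and $I\not\subset\bar E$. Since $\bar U_0$ is a hyperplane of $\bar E$, equality holds. But $I^\perp$ is stable, so
$$\nabla\bar U_0\subset\bar E\cap I^\perp=\bar U_0 .$$
Thus $U_0$ is stable and $\rho=g-1\geq2$. So Case (ii) does not occur.

\subsection{$C$ satisfies Case (iii)}

Assume now that $p>84(g-1)$. As in the theorem of Castelnuovo and de Franchis, we show that the forms in $U$ come from a curve covered by $C$.

From \eqref{ineq} and \eqref{lambda} we get $g<4\rho+1$. As $\rho\geq 2$, this gives
\begin{equation}\label{seven}
g-1\leq4\rho-1\leq7(\rho-1).
\end{equation}
Let $S=\{\beta/\omega:\beta\in U\}$. This space contains $1$, and it is preserved by $D$ because of \eqref{nablaD}. Let $S^3$ be the span of the products of three elements of $S$, and put
$$N=S^3+\Delta S .$$
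Then $N$ is preserved by $D$, since $D$ and $\Delta$ commute. Also $N\omega^3\subset H^0(C,3K_C)$, because $\Delta(\beta/\omega)\,\omega^3$ is the Wronskian of $\omega$ and $\beta$.

Comparing orders of vanishing at a point gives $\dim S^3\geq3\rho-2$. A non-constant $u\in S$ has degree at most $2g-2<p$, so $\Delta u\neq0$. The function $\Delta u$ is anti-invariant under the hyperelliptic involution, while $S^3$ consists of invariant functions. Hence $\dim N\geq3\rho-1$.

\begin{lemma}\label{subfield}
The space $N$ generates a proper subfield of $K(C)$.
\end{lemma}

\begin{proof}
Otherwise $N$ maps $C$ birationally onto a non-degenerate curve $C'\subset\mathbb P^n$ of degree at most $6(g-1)$, with $n-1\geq3(\rho-1)$. By Item 5 of Result \ref{list} and \eqref{seven},
$$p_a(C')\leq\frac{6(g-1)^2}{\rho-1}\leq42(g-1).$$

Take $P\in Z$, with local parameter $z$. At $P$ the form $\omega$ has a simple zero and $D$ has a simple pole. For $u\in S$, both $u$ and $Du$ are regular at $P$. So $\partial_zu$ vanishes at $P$, and $\Delta u$ is regular there too. Thus the $K^s$-algebra generated by $N$ consists of functions regular at $P$, and it is preserved by $D$. It is the coordinate ring of an affine neighbourhood of the image of $P$ in $C'$.

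By \eqref{local}, if a function has order $j$ at $P$ and $p\nmid j$, then its image under $D$ has order $j-2$. So the algebra contains no function of odd order $j<p$, since applying $D$ repeatedly would produce a pole. The branch of $C'$ at $P$ therefore has at least $(p-1)/2$ gaps, and
$$p_a(C')\geq g+\frac{p-1}{2}>42(g-1).$$
This is a contradiction.
\end{proof}

Let $\pi:C\to\Gamma$ be the cover given by Lemma \ref{subfield}. Its degree $d$ satisfies $2\leq d\leq2g-2<p$, and $\Gamma$ is a smooth curve of genus less than $g$. Since $\omega=du/\Delta u$ for non-constant $u\in S$, every form in $U=S\omega$ is a pull-back from $\Gamma$. So the self-adjoint idempotent
$$\varepsilon=1-d^{-1}\pi^*\pi_*\in\mathrm{End}(J)\otimes\mathbb Z_{(p)}$$
kills $U$, while $\varepsilon E\neq0$. By Item 3 of Lemma \ref{slopes} and by Lemma \ref{wedge}, the space $\varepsilon E_K$ contains a non-zero element of $U$. This element is both fixed and killed by $\varepsilon$, which is absurd.

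All three cases are thus impossible when $g\geq3$ and $p>84(g-1)$. This proves Part 4 and completes the proof of Theorem \ref{main}.

\section{$p$ is equal to $2$}

We prove Theorem \ref{examples}. We start from a curve whose automorphism group is large enough to contain its monodromy group, and then remove the monodromy by a twist. Put $r=2^n$ and, for $j\in\mathbb Z$,
$$t_j=t^{r^j},\qquad h_j=t_j+t_{j+2}.$$
Consider the curve over $K$ given by
$$C_0:\ y^2+y=ax^{r^2+1}+bx^{r+1},\qquad a=\frac1{h_1h_2},\quad b=\frac{h_0+h_2}{h_0h_1h_2}.$$
By Item 6 of Result \ref{list} its genus is $g=r^2/2$. Its geometric automorphisms that act on $x$ by a translation form an extraspecial group $G$ of order $2r^4$, with centre generated by the hyperelliptic involution $\iota$.

\begin{lemma}\label{translations}
The $r^4$ translations $x\mapsto x+w$ induced by $G$ all have $w\in K$.
\end{lemma}

\begin{proof}
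Work modulo the polynomials $u^2+u$ with $u\in\bar K[x]$. The translation by $w$ changes the right-hand side of the equation by $x$ times
\begin{equation}\label{radical}
aw^{r^2}+bw^r+(bw)^{1/r}+(aw)^{1/r^2}.
\end{equation}
So it suffices to find $r^4$ zeros of \eqref{radical} in $K$. For $c_0,c_1\in\mathbb F_r$ and $c\in\mathbb F_{r^2}$ put
$$\Psi(\xi,\zeta)=c_0+c\,\xi+c^r\zeta+c_1\xi\zeta,\qquad w=\Psi(t_1,t_2).$$
These are $r^4$ distinct elements of $K$. From $\Psi(\xi,\zeta)^r=\Psi(\zeta^r,\xi^r)$ we get
$$w^{r^2}=\Psi(t_3,t_4),\quad w^r=\Psi(t_3,t_2),\quad w^{1/r}=\Psi(t_1,t_0),\quad w^{1/r^2}=\Psi(t_{-1},t_0).$$
Every polynomial $\phi$ of degree at most one satisfies
$$h_j\,\phi(t_{j+4})+(h_j+h_{j+2})\,\phi(t_{j+2})+h_{j+2}\,\phi(t_j)=0 .$$
Use this with $j=0$ in the second variable of $\Psi$, and with $j=-1$ in the first. We obtain
$$aw^{r^2}+bw^r=\frac{\Psi(t_3,t_0)}{h_0h_1}=(bw)^{1/r}+(aw)^{1/r^2},$$
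so \eqref{radical} vanishes.
\end{proof}

The elements of $G$ are defined over $K^s$. Let $\mathcal G=\mathrm{Gal}(K^s/K)$. The group $G\rtimes\mathcal G$ acts on $C_0\otimes K^s$, and hence on its first $\ell$-adic cohomology group, preserving the symplectic form. This representation has dimension $r^2$, and $\iota$ acts on it as $-1$. As $G$ is extraspecial of order $2r^4$, it acts faithfully and absolutely irreducibly.

Let $\sigma\in\mathcal G$. By Lemma \ref{translations}, $\sigma$ acts trivially on $G/\langle\iota\rangle$. Every such automorphism of an extraspecial $2$-group is inner. So $\gamma\sigma$ centralizes $G$ for some $\gamma\in G$. By Schur's lemma $\gamma\sigma$ acts on cohomology as a scalar, which must be $\pm1$. After replacing $\gamma$ by $\iota\gamma$ if necessary, it acts trivially.

Hence the kernel of the representation is a closed subgroup of $G\rtimes\mathcal G$ that maps isomorphically onto $\mathcal G$. By Galois descent it defines a twist $C$ of $C_0$ over $K$ on whose first cohomology $\mathcal G$ acts trivially. By Item 1 of Result \ref{list}, the Jacobian of $C$ has good reduction everywhere. In particular $C$ is semistable.

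At every point of $B$ outside $\mathbb F_{r^2}\cup\{\infty\}$, the coefficient $a$ is a unit and $b$ is regular, so $C_0$ has good reduction. By uniqueness of stable reduction, $C$ has good reduction there too, with the same fibre. Therefore
$$s\leq r^2+1=2g+1.$$
Among these smooth fibres some have $b=0$, namely those where $h_0^{r^2-1}=1$, and the others have $b\neq0$. An isomorphism between two fibres acts on $x$ by an affine substitution, since $x=\infty$ is the only branch point of the hyperelliptic map. Modulo the polynomials $u^2+u$, the right-hand side has a unique representative involving only odd powers of $x$. An affine substitution multiplies its coefficient of $x^{r+1}$ by a non-zero constant. So fibres of the two kinds are not isomorphic, and $C$ is non-isotrivial.

Thus $C$ is a pencil of compact type of genus $2^{2n-1}$, and Theorem \ref{bound} gives $s=2g+1$. This proves Theorem \ref{examples}.

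Our methods leave the following part of Open Problem \ref{op} undecided.

\begin{openproblem}
Is there a pencil of compact type of genus $g\geq3$ in some odd characteristic $p\leq84(g-1)$? Do genera other than $2^{2n-1}$ occur when $p=2$?
\end{openproblem}

\end{document}
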